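\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lam}{\lambda}

\title[The largest gap under Poisson pair correlations]{New Bounds on the Largest Gap in a Sequence with Poisson Pair Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a real sequence with average gap $1$ and Poisson pair correlations, a positive proportion of the gaps exceed $1.5235$. We also construct such a sequence whose gaps are bounded by a constant smaller than $5/3$. The previous bounds were $3/2+10^{-9}$, due to Altman and Chase, and $2$, due to Aistleitner, Blomer, and Radziwi\l\l.
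\end{abstract}

\maketitle

\section{Introduction}

Consider real numbers $\lam_1<\lam_2<\cdots$, with gaps $g_n:=\lam_{n+1}-\lam_n$. The sequence has \textit{average gap $1$} if $\lam_N/N\to1$. It has \textit{Poisson pair correlations} (PPC) if
\begin{equation}\label{ppc}
\lim_{N\to\infty}\frac1N\#\big\{(i,j):1\le i\ne j\le N,\ \lam_j-\lam_i\in I\big\}=|I|
\end{equation}
for every bounded interval $I\subseteq\R$.

The points of a Poisson process have both properties, and so do some arithmetic sequences. Sarnak \cite{sarnak} established PPC for the normalized values of almost every positive definite binary quadratic form. Eskin, Margulis, and Mozes \cite{emm} did so under an explicit Diophantine condition, which covers the values of $x^2+\sqrt2y^2$ at positive integers. These sequences are expected to have unbounded gaps, but \eqref{ppc} does not distinguish consecutive pairs from other pairs and so gives only limited information about gaps. Aistleitner, Blomer, and Radziwi\l\l\ \cite{abr} asked how much it gives.

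\begin{question}
What is the infimum $\nu$ of $\limsup_{n\to\infty}g_n$ over all increasing sequences with average gap $1$ and PPC?
\end{question}

They proved that $3/2\le\nu\le2$. Altman and Chase \cite{ac} showed that the lower bound is not sharp, raising it to $3/2+10^{-9}$. We know of no later progress on either side. Our first result is a larger lower bound.

\begin{theorem}\label{lower}
Every increasing sequence with average gap $1$ and PPC satisfies
$$\limsup_{n\to\infty}g_n\ \ge\ G_0:=1+\frac1{1+\sqrt{2\sqrt2-2}}=1.52351\ldots.$$
Moreover, for each $G<G_0$ the set $\{n:g_n>G\}$ has positive lower density.
\end{theorem}

In particular, a positive proportion of the gaps between values of $x^2+\sqrt2y^2$ exceed $1.5235$ times the average. Our second result lowers the upper bound.

\begin{theorem}\label{upper}
There is an increasing sequence with average gap $1$ and PPC such that $g_n\le\frac53-\frac1{110592}$ for every $n$.
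\end{theorem}

The basic construction is self-similar and gives exactly $5/3$. The purpose of the further small saving is to rule out the natural guess $\nu=5/3$.

The first assertion of Theorem \ref{lower}, like the lower bounds of \cite{abr} and \cite{ac}, uses \eqref{ppc} only for $I\subseteq[0,G_0]$. Under that hypothesis the constant $G_0$ is within $0.01$ of best possible.

\begin{theorem}\label{short}
Let $G_1:=1+\big(1+\sqrt{2-\pi^2/8}\big)^{-1}=1.53322\ldots$. There is an increasing sequence with average gap $1$ and all gaps at most $G_1$ that satisfies \eqref{ppc} for every interval $I\subseteq[-G_1,G_1]$.
\end{theorem}

We have not determined $\nu$. Theorems \ref{lower} and \ref{upper} give $1.5235<\nu<5/3$.

\section{Motivation and Proof Sketches}

We begin with the lower bound. Write $x_+=\max(x,0)$, and suppose that all gaps are at most $G$. The argument of \cite{abr} amounts to summing $(x-a)_+1_{x\le G}$ over all differences $x=\lam_j-\lam_i$. Consecutive pairs contribute at least $1-a$ on average, and other pairs contribute at least $0$. Hence $(G-a)^2/2\ge1-a$, and $a=1/2$ gives $G\ge3/2$.

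Altman and Chase observed that near equality the short differences must come from dense blocks of points, and that the differences within a block are biased towards $0$. We build their observation into the test function. In the decomposition
$$(x-a)_+=(x-a)+(a-x)_+,$$
we replace the last term, whose integral over $[0,\infty)$ is $a^2/2$, by the taller and narrower function $(2+\sqrt2)(a/2-x)_+$, whose integral is less than $0.427a^2$. The test function now takes negative values, but we show that its sum over the pairs of any finite set with gaps at most $G$ obeys the same lower bound as before. No partition into blocks is needed.

For the upper bound, the example in \cite{abr} has one independent uniform point in each interval $[n,n+1]$. Its pair correlation density is $\min(|x|,1)$, and the missing $(1-|x|)_+$ is supplied by rare dense clusters. We keep this framework, but make the points dependent without changing their pair correlation.

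First toss a coin in each unit interval to decide which half contains the point. A gap can exceed $3/2$ only if it runs from a left half to the right half of the next interval. In that event we put both points in the first quarter-interval of their respective halves, or both in the second. All gaps are then at most $7/4$. This distorts the pair correlation near $3/2$. However, equally many pairs run from a right half to the left half $3/2$ further on. Those pairs are not consecutive, and giving them opposite choices cancels the distortion.

These rules create unwanted correlations along progressions of step $3/2$. We remove them by continuing each progression through the empty halves, with an extra change of sign at each one. The cancellation is in the spirit of the Rudin--Shapiro sequence, which has the same pair correlations as coin tossing (see \cite{hb}). Repeating the procedure at finer scales gives the bounds $2,\frac74,\frac{27}{16},\ldots$, which tend to $\frac53$.

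\section{Proof of Theorem \ref{lower}}

We start with a quadratic form that is indefinite, yet nonnegative on nonnegative vectors. It is a relative of Horn's copositive form (see \cite{hn}).

\begin{lemma}\label{copositive}
For every finitely supported $m:\Z\to[0,\infty)$,
$$Q(m):=\frac1{\sqrt2}\sum_km_k^2-\sum_km_km_{k+1}+\sum_km_km_{k+3}\ge0.$$
\end{lemma}

\begin{proof}
We have $Q(m)=\frac12\langle m,Tm\rangle$ for the symmetric operator
$$(Tm)_k=\sqrt2\,m_k-m_{k-1}-m_{k+1}+m_{k-3}+m_{k+3}.$$
Let $v$ take the values $1,\sqrt2,1$ at $-1,0,1$ and vanish elsewhere. Then $Tv$ equals $\sqrt2$ at $\pm3$, equals $1$ at $\pm4$, and vanishes elsewhere. In particular $Tv\ge0$ and $Q(v)=0$.

We induct on the size of the support of $m$. If the support contains no three consecutive integers, the nonzero products $m_km_{k+1}$ involve disjoint pairs of indices. Their sum is then at most $\frac12\sum_km_k^2$, so $Q(m)\ge0$. Otherwise, after a translation, $m_{-1},m_0,m_1>0$. Take $t>0$ maximal such that $m':=m-tv\ge0$. Then $m'$ has smaller support, and
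$$Q(m)=Q(m')+t\langle m',Tv\rangle\ge Q(m')\ge0.$$
\end{proof}

Define $\psi$ on the nonnegative integers by $\psi(d)=d-2$ for $d\le3$ and $\psi(d)=0$ for $d\ge4$.

\begin{lemma}\label{integer}
For any integers $b_1\le\dots\le b_N$,
$$(2+\sqrt2)\,\#\{i<j:b_i=b_j\}+\sum_{j\ge i+2}\psi(b_j-b_i)\ge0.$$
\end{lemma}

\begin{proof}
If the value $k$ occurs among the $b_i$, let $m_k+1$ be the number of times it occurs. Otherwise let $m_k=0$. Call a pair $(i,j)$ \textit{separated} if $j\ge i+2$.

There are $\binom{m_k+1}2$ pairs $i<j$ with $b_i=b_j=k$, and $\binom{m_k}2$ of them are separated. At most $(m_k+1)(m_{k+1}+1)-1$ separated pairs have $(b_i,b_j)=(k,k+1)$, because when both values occur one such pair is consecutive. At least $m_km_{k+3}$ separated pairs have $(b_i,b_j)=(k,k+3)$. The expression in the lemma is therefore at least
$$\sum_k\Big[(2+\sqrt2)\binom{m_k+1}2-2\binom{m_k}2-(m_km_{k+1}+m_k+m_{k+1})+m_km_{k+3}\Big].$$
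This equals $Q(m)+\frac1{\sqrt2}\sum_km_k$, which is nonnegative by Lemma \ref{copositive}.
\end{proof}

Rounding to a randomly shifted grid transfers this to real numbers.

\begin{proposition}\label{test}
Let $w>0$ and $G\ge4w$, and for $x\ge0$ put
$$f(x)=(2+\sqrt2)(w-x)_++(x-2w)1_{x\le G}.$$
Then for any reals $\lam_1<\dots<\lam_N$,
$$\sum_{i<j}f(\lam_j-\lam_i)\ge\sum_{n<N}(g_n-2w)1_{g_n\le G}.$$
\end{proposition}

\begin{proof}
Take $\theta$ uniform in $[0,1)$ and put $b_i=\lfloor\lam_i/w+\theta\rfloor$. Fix $i<j$ and write $x=\lam_j-\lam_i=(k+u)w$ with $k\in\Z$ and $0\le u<1$. Then $b_j-b_i$ equals $k$ with probability $1-u$ and $k+1$ with probability $u$. Hence $w\,\P(b_i=b_j)=(w-x)_+$, and
$$w\,\E\psi(b_j-b_i)=\begin{cases}x-2w&\text{if }x\le3w,\\(4w-x)_+&\text{if }x\ge3w.\end{cases}$$
Since $G\ge4w$, the last quantity is at most $(x-2w)1_{x\le G}$. Taking expectations in Lemma \ref{integer} gives
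$$(2+\sqrt2)\sum_{i<j}\big(w-(\lam_j-\lam_i)\big)_++\sum_{j\ge i+2}(\lam_j-\lam_i-2w)1_{\lam_j-\lam_i\le G}\ge0.$$
Now add $\sum_{n<N}(g_n-2w)1_{g_n\le G}$ to both sides.
\end{proof}

For the density statement we need to know that very long gaps account for little of the total length.

\begin{lemma}\label{tail}
If $(\lam_n)$ has average gap $1$ and PPC, then for every fixed $H>0$,
$$\sum_{n<N}(g_n-H)_+\le\Big(\frac1{H+1}+o(1)\Big)N.$$
\end{lemma}

\begin{proof}
Let $Z(x)=\#\{i\le N:x<\lam_i\le x+H\}$. Then $\int Z=NH$, and PPC gives
$$\int Z^2=NH+2\sum_{i<j\le N}\big(H-(\lam_j-\lam_i)\big)_+=(H+H^2+o(1))N.$$
The support of $Z$ has measure $H+\sum_{n<N}\min(g_n,H)$. By Cauchy--Schwarz this is at least $(\frac H{H+1}-o(1))N$. The lemma follows since $\sum_{n<N}g_n=(1+o(1))N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
It suffices to treat $3/2\le G<G_0$. Put $t=G-1$ and $w=(2-\sqrt2)t$. Then $w<0.31$, so Proposition \ref{test} applies. Approximating $f$ from above and below by step functions on $[0,G]$, we obtain from \eqref{ppc} that
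$$\frac1N\sum_{i<j\le N}f(\lam_j-\lam_i)\to\int_0^Gf=\frac{2+\sqrt2}2w^2+\frac{G^2}2-2wG.$$
Also $\frac1N\sum_{n<N}(g_n-2w)\to1-2w$. Proposition \ref{test} therefore yields
\begin{equation}\label{excess}
\liminf_{N\to\infty}\frac1N\sum_{n<N}(g_n-2w)1_{g_n>G}\ge D,
\end{equation}
where
$$D:=1-2w-\int_0^Gf=\frac12\Big((1-t)^2-(2\sqrt2-2)t^2\Big).$$
Since $G<G_0$, we have $D>0$. Thus infinitely many gaps exceed $G$, which proves the first assertion.

For the second, note that $(g_n-2w)1_{g_n>G}\le H1_{g_n>G}+(g_n-H)_+$. With $H=2/D$, Lemma \ref{tail} and \eqref{excess} show that $\{n:g_n>G\}$ has lower density at least $D^2/4$.
\end{proof}

\section{Proofs of Theorems \ref{upper} and \ref{short}}

Both examples come from a stationary random sequence to which sparse clusters are added. The next proposition is a general form of the cluster construction of \cite{abr}.

\begin{proposition}\label{clusters}
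Let $(x_n)_{n\in\Z}$ be a random sequence whose gaps are stationary with mean $1$. Assume that almost surely $0<x_{n+1}-x_n\le G$ and $x_{n+2}-x_n\ge1$ for all $n$. Let $0<L\le G$, and let $h$ be continuous on $[0,L]$, positive on $(0,L)$, and zero outside $[0,L]$. Put
$$R(b)=\sum_{r\ge1}\P(x_r-x_0\le b),\qquad\kappa(x)=\int h(u)h(u+x)\,du.$$
Suppose that $b_0\in(0,\infty]$ and that $R(b)+\int_0^b\kappa=b$ for all real $b$ with $0<b\le b_0$. Then some increasing sequence with average gap $1$ and all gaps at most $G$ satisfies \eqref{ppc} for every bounded interval $I\subseteq[-b_0,b_0]$.
\end{proposition}

\begin{proof}
For $\ell\ge1$, let $C_\ell$ consist of $0$, $L$, and the points that divide $[0,L]$ into $\lceil\sqrt\ell\int h\rceil$ intervals on which $h$ has equal integral. Let $X_\ell$ be a copy of $\{x_0,\dots,x_\ell\}$, the copies being independent. Concatenate translates of $C_1,X_1,C_2,X_2,\ldots$, identifying the first point of each piece with the last point of the preceding piece. The resulting sequence has all gaps in $(0,G]$.

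Fix $b>0$, and call a pair of distinct points \textit{close} if their distance is at most $b$. The counting measure of $C_\ell$, divided by $\sqrt\ell$, converges weakly to $h(u)\,du$. So $C_\ell$ contains $\ell\int_0^b\kappa+o(\ell)$ close pairs.

An interval of length $b$ contains at most $2b+2$ points of $X_\ell$. Hence the number of close pairs in $X_\ell$ is $O_b(\ell)$, and by stationarity its mean is $\ell R(b)+O_b(1)$. The length of $X_\ell$ is at most $G\ell$ and has mean $\ell$. Both quantities have variance $O(\ell^2)$, and $\sum_\ell\ell^2/\ell^4<\infty$. By Kolmogorov's strong law, their sums over $\ell\le K$ almost surely differ from their means by $o(K^2)$. Fix an outcome for which this holds for all rational $b$.

For large $\ell$ the length of $X_\ell$ exceeds $b$. So, with finitely many exceptions, a close pair that does not lie in one piece lies in some $X_{\ell-1}\cup C_\ell\cup X_\ell$, and there are $O_b(\sqrt\ell)$ such pairs for each $\ell$.

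Up to the end of $X_K$, therefore, the number of points and the total length are both $(1+o(1))K^2/2$, and for rational $b$ the number of close pairs is
$$\Big(R(b)+\int_0^b\kappa+o(1)\Big)\frac{K^2}2.$$
By monotonicity in $N$, we get $\lam_N/N\to1$ and
$$\frac1N\#\{i<j\le N:\lam_j-\lam_i\le b\}\to R(b)+\int_0^b\kappa$$
for rational $b$. By monotonicity in $b$ and right-continuity of $R$, the left side tends to $b$ for every real $b\in(0,b_0]$. This gives \eqref{ppc} in the stated range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Put $t=G_1-1$, so that $G_1^2-\pi^2t^2/8=2$, and put $L=\pi^2t/4=1.31\ldots<G_1$. Take $h(u)=\sqrt{2/L}\,\sin(\pi u/L)$ on $[0,L]$. Then
$$\kappa(x)=\Big(1-\frac xL\Big)\cos\frac{\pi x}L+\frac1\pi\sin\frac{\pi x}L\qquad(0\le x\le L).$$
This function decreases strictly from $1$ to $0$ on $[0,L]$, and $\kappa$ vanishes beyond $L$. Moreover $\int_0^L\kappa=4L/\pi^2=t$ and $\int_0^Lx\kappa(x)\,dx=L^2/\pi^2=\pi^2t^2/16$. It follows that $1-\kappa$ is a probability density on $[0,G_1]$ with mean $1$. Let $F$ be its distribution function.

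Take $U$ uniform in $(0,1)$, and let $x_{n+1}-x_n$ be $F^{-1}(U)$ for even $n$ and $F^{-1}(1-U)$ for odd $n$. These gaps are stationary. The density is nondecreasing, and strictly increasing near $0$, so $F(x)<1-F(G_1-x)$ for $0<x<G_1$. Taking $x=F^{-1}(U)$ shows that any two consecutive gaps sum to more than $G_1$. Hence $R(b)=F(b)=b-\int_0^b\kappa$ for $b\le G_1$, and Proposition \ref{clusters} applies with $G=b_0=G_1$.
\end{proof}

For Theorem \ref{upper} we construct the points $x_n\in[n,n+1]$ a few digits at a time. The following definition describes an intermediate stage, rescaled so that the points are integers.

\begin{definition}
An \textit{$M$-process} is a random integer sequence $y=(y_n)_{n\in\Z}$ such that $(y_n-Mn)_n$ is stationary with values in $\{0,\dots,M-1\}$. For integers $d\ge0$ put
$$\rho_y(d)=\sum_{r\ge1}\P(y_r-y_0=d).$$
We call $y$ \textit{flat} if $\rho_y(d)=\min(d,M)/M^2$ for all $d\ge0$. An \textit{$(M,k)$-process} is a flat $M$-process with $y_{n+1}-y_n\le k$ for all $n$. An \textit{$m$-refinement} of $y$ is an $mM$-process $y'$ with $\lfloor y'_n/m\rfloor=y_n$ for all $n$. Finally, $y$ is \textit{$\delta$-spread} if for every integer $p$, almost surely
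$$\P\big(y_0=p\mid(y_n)_{n<0}\big)\le\delta\quad\text{and}\quad\P\big(y_0=p\mid(y_n)_{n>0}\big)\le\delta.$$
\end{definition}

The mean gap of an $M$-process is $M$, so an $(M,k)$-process has $k\ge M$. The deterministic sequence $y_n=n$ is a $1$-spread $(1,1)$-process. We use two refinement steps, both proved in Section \ref{refining}.

\begin{proposition}\label{four}
Every $(M,k)$-process $y$ has a $4$-refinement that is a $(4M,4k+2)$-process. If $y$ is $\delta$-spread, the refinement can be taken $\delta/2$-spread.
\end{proposition}

\begin{proposition}\label{nine}
Let $y$ be a $\delta$-spread $(M,k)$-process with $2k\ge3M$ and $3\delta+2/M\le1/12$. Then $y$ has a $9$-refinement that is a $(9M,9k+5)$-process.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
We first show that any $(M,k)$-process gives rise to a sequence with average gap $1$, PPC, and all gaps at most $(k+\frac23)/M$.

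Apply Proposition \ref{four} repeatedly to obtain $(M_j,k_j)$-processes $y^{(j)}$, each refining the one before, with $M_j=4^jM$ and $k_j+\frac23=4^j(k+\frac23)$. For each $n$, the ratio $y_n^{(j)}/M_j$ is nondecreasing in $j$ and tends to a limit $x_n\in[n,n+1]$. The sequence $(x_n-n)_n$ is stationary, so the gaps of $(x_n)$ are stationary with mean $1$. Also $x_{n+2}-x_n\ge1$ and $0\le x_{n+1}-x_n\le(k+\frac23)/M$.

For continuous compactly supported $\varphi$ on $[0,\infty)$, bounded convergence and flatness give
$$\sum_{r\ge1}\E\varphi(x_r-x_0)=\lim_{j\to\infty}\sum_{d\ge0}\varphi\Big(\frac d{M_j}\Big)\frac{\min(d,M_j)}{M_j^2}=\int_0^\infty\varphi(x)\min(x,1)\,dx.$$
Thus $R(b)=\int_0^b\min(x,1)\,dx$. In particular the gaps are almost surely positive. For $h=1_{[0,1]}$ we have $\kappa(x)=(1-x)_+$ when $x\ge0$, so Proposition \ref{clusters} applies with $b_0=\infty$ and proves the claim.

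The claim applied to $y_n=n$ already gives the bound $5/3$. To go further, apply Proposition \ref{four} six times to $y_n=n$. This produces a $\frac1{64}$-spread $(M,k)$-process with $M=4096$ and $k=6826=\frac53M-\frac23$, which satisfies the hypotheses of Proposition \ref{nine}. The claim applied to the resulting $(9M,9k+5)$-process gives gaps at most
$$\frac{9k+5+\frac23}{9M}=\frac53-\frac1{27M}=\frac53-\frac1{110592}.$$
\end{proof}

\section{Refining, and proofs of Propositions \ref{four} and \ref{nine}}\label{refining}

The \textit{free} $m$-refinement of $y$ is $(my_n+c_n)_n$, where the digits $c_n$ are uniform in $\{0,\dots,m-1\}$ and independent of each other and of $y$. We verify that our refinements are flat by comparing them with free ones.

\begin{lemma}\label{free}
The free $m$-refinement $y'$ of a flat $M$-process $y$ is flat.
\end{lemma}

\begin{proof}
For $d\ge0$ and $0\le e<m$,
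$$\rho_{y'}(md+e)=\frac{(m-e)\rho_y(d)+e\rho_y(d+1)}{m^2}=\frac{\min(md+e,mM)}{(mM)^2}.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
Let $z_n=2y_n+\xi_n$ be the free $2$-refinement of $y$, and put $q=2k+1\ge3$. Let
$$S=\bigcup_{n\in\Z}\{2y_n,2y_n+1\}.$$
For $p\in S$, put $\eta(p)=1$ if $p$ is one of the $z_n$, and $\eta(p)=-1$ otherwise. Partition $S$ into maximal arithmetic progressions of step $q$, finite or infinite, and call these \textit{chains}. On each chain there are exactly two functions $s$ with values $\pm1$ such that
\begin{equation}\label{rule}
s(p+q)=(-1)^p\,\eta(p)\,s(p)\qquad\text{whenever }p,\ p+q\text{ lie in the chain},
\end{equation}
and they are negatives of each other. Given $y$ and $\xi$, choose one of the two uniformly, independently for different chains. Define
$$y'_n=2z_n+\frac{1+s(z_n)}2.$$
Translation by $2M$ preserves parity, so the construction commutes with the shift. Hence $y'$ is a $4$-refinement of $y$.

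\medskip
\textit{The gaps.} We have $z_{n+1}-z_n\le q$. If the inequality is strict, then $y'_{n+1}-y'_n\le4k+1$. If equality holds, then $\xi_n=0$ and $\xi_{n+1}=1$, so $z_n$ is even. In that case \eqref{rule} gives $s(z_{n+1})=s(z_n)$, and $y'_{n+1}-y'_n=4k+2$.

\medskip
\textit{Flatness.} For $d\ge1$ put
$$\sigma(d)=\sum_{r\ge1}\E\big[1_{z_r-z_0=d}\,s(z_0)s(z_r)\big].$$
Given $y$ and $\xi$, the law of $s$ is invariant under negation. So if $s(z_0)s(z_r)$ has conditional mean $\gamma$, then $(s(z_r)-s(z_0))/2$ takes the values $-1,0,1$ with conditional probabilities $\frac{1-\gamma}4,\frac{1+\gamma}2,\frac{1-\gamma}4$. The free $2$-refinement of $z$ corresponds to $\gamma=0$, and it is flat by two applications of Lemma \ref{free}. It therefore suffices to show that $\sigma(d)=0$ for all $d\ge1$.

If $q\nmid d$, then two points at distance $d$ lie in different chains, so $\sigma(d)=0$.

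Next let $d=q$. The event $z_r-z_0=q$ occurs in two ways. Either $y_r-y_0=k$ and $(\xi_0,\xi_r)=(0,1)$, or $y_r-y_0=k+1$ and $(\xi_0,\xi_r)=(1,0)$. By \eqref{rule}, $s(z_0)s(z_r)$ is $1$ in the first case and $-1$ in the second. Since $y$ is flat and $k\ge M$,
$$\sigma(q)=\tfrac14\rho_y(k)-\tfrac14\rho_y(k+1)=0.$$

Finally let $d=\ell q$ with $\ell\ge2$. Fix $r$, and condition on values of $y,\xi_0,\xi_r$ for which $z_r-z_0=d$. This determines the chains. If $z_0$ and $z_r$ lie in different chains, then $s(z_0)s(z_r)$ has conditional mean $0$. If they lie in the same chain, then
$$s(z_0)s(z_r)=\prod_{i=0}^{\ell-1}(-1)^{z_0+iq}\,\eta(z_0+iq).$$
Since $q\ge3$, the points $z_0+iq$ with $0\le i\le\ell$ belong to distinct sets $\{2y_n,2y_n+1\}$. So the signs $\eta(z_0+iq)$ with $1\le i\le\ell-1$ are conditionally independent and uniform, and the product again has conditional mean $0$. Thus $\sigma(d)=0$.

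\medskip
\textit{Spread.} Let $S^-=\bigcup_{n<0}\{2y_n,2y_n+1\}$. This is an initial segment of $S$, so the nonempty intersections of the chains with $S^-$ are exactly the maximal progressions of step $q$ in $S^-$. Hence the conditional law of $s|_{S^-}$ given $y$ and $\xi$ depends only on $(y_n,\xi_n)_{n<0}$. It follows that for any integer $p$ and any $e\in\{0,1\}$,
$$\P\big(y_0=p,\ \xi_0=e\mid(y'_n)_{n<0}\big)=\tfrac12\,\P\big(y_0=p\mid(y_n)_{n<0}\big)\le\delta/2.$$
Since $y'_0$ determines $y_0$ and $\xi_0$, this is the first of the two required bounds. The second follows in the same way from the final segment $\bigcup_{n>0}\{2y_n,2y_n+1\}$.
\end{proof}

In the proof just given, the pairs whose digits were coupled could overlap, which is why we needed chains. When $M$ is large and $\delta$ is small, the pairs at distances $k$ and $k+1$ rarely overlap. We can then discard the overlaps and use a more efficient coupling. It is provided by the next lemma, whose proof is an explicit table given in the appendix.

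\begin{lemma}\label{matrices}
There are nonnegative matrices $(A_{ij})$ and $(B_{ij})$, indexed by $0\le i,j\le8$ and with all row and column sums equal to $9$, such that the following hold.
\begin{enumerate}
\item $A_{ij}=0$ if $j-i\ge6$.
\item $A_{ij}=1$ if $j\le i$, and $B_{ij}=1$ if $j\ge i$.
\item For $1\le d\le8$,
$$12\sum_{j-i=d}(A_{ij}-1)+11\sum_{j-i=d-9}(B_{ij}-1)=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{nine}]
By the \textit{density} of a stationary random family of pairs of indices $n<n'$ we mean the expected number of its pairs with $n=0$.

Call $(n,n+1)$ an \textit{$A$-pair} if $y_{n+1}-y_n=k$. The $A$-pairs have some density $\alpha\le\rho_y(k)=1/M$. They are pairwise disjoint, because $y_{n+2}-y_n<3M\le2k$.

The pairs $n<n'$ with $y_{n'}-y_n=k+1$ have density $1/M$. Call such a pair \textit{good} if none of the five integers
$$y_n+k,\qquad y_{n'}-k,\qquad y_{n'}+k,\qquad y_{n'}+k+1,\qquad y_n-k$$
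is a term of $y$. Good pairs are disjoint from each other and from the $A$-pairs.

We bound the density lost to each of the five conditions. If the first integer is a term of $y$, then $y_{n'}-y_{n'-1}=1$. If the second is, then $y_{n+1}-y_n=1$. By stationarity, each of these costs density at most $\rho_y(1)=1/M^2$. For the third and fourth, condition on $(y_i)_{i\le n'}$. Since $k\ge M$, the integer in question lies in $[Mi,M(i+1))$ for a known index $i>n'$, and it equals $y_i$ with conditional probability at most $\delta$. So each of these costs at most $\delta/M$. The same bound holds for the fifth, by conditioning on $(y_i)_{i\ge n}$. The good pairs therefore have density at least
$$\frac1M\Big(1-3\delta-\frac2M\Big)\ge\frac{11}{12M}\ge\frac{11}{12}\alpha.$$
Retain each good pair independently with a fixed probability, chosen so that the retained pairs have density exactly $\frac{11}{12}\alpha$. Call these the \textit{$B$-pairs}.

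Given $y$ and these pairs, choose digits $c_n\in\{0,\dots,8\}$ as follows. On an $A$-pair, let $(c_n,c_{n'})=(i,j)$ with probability $A_{ij}/81$. On a $B$-pair, use $B_{ij}/81$. At an unpaired index, choose the digit uniformly. Make all these choices independently, and put $y'_n=9y_n+c_n$. This is a $9$-refinement of $y$. By (1), the gap of $y'$ at an $A$-pair is at most $9k+5$. Every other gap is at most $9(k-1)+8$.

Each digit is conditionally uniform, and two digits are conditionally independent unless their indices form an $A$-pair or a $B$-pair. So by (2), $\rho_{y'}$ can differ from the corresponding function for the free $9$-refinement only at $9k+d=9(k+1)+(d-9)$ with $1\le d\le8$. The difference there is
$$\frac\alpha{81}\sum_{j-i=d}(A_{ij}-1)+\frac{11}{12}\cdot\frac\alpha{81}\sum_{j-i=d-9}(B_{ij}-1),$$
which vanishes by (3). Lemma \ref{free} now shows that $y'$ is flat.
\end{proof}

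\section{Appendix: Proof of Lemma \ref{matrices}}

\begin{proof}[Proof of Lemma \ref{matrices}]
Consider the following matrix, with rows $i$ and columns $j$ numbered from $0$ to $8$:
$$W=\begin{pmatrix}
\cdot&12&24&36&19&5&0&0&0\\
11&\cdot&0&0&5&44&35&0&0\\
0&22&\cdot&0&13&0&1&58&0\\
0&16&17&\cdot&11&0&23&21&5\\
0&23&21&0&\cdot&11&13&5&19\\
0&0&28&27&0&\cdot&0&0&36\\
0&0&0&28&21&17&\cdot&0&24\\
16&0&0&0&23&16&22&\cdot&12\\
61&16&0&0&0&0&0&11&\cdot
\end{pmatrix}.$$
Put $A_{ij}=W_{ij}/12$ for $j>i$ and $B_{ij}=W_{ij}/11$ for $j<i$, and let all other entries of $A$ and $B$ equal $1$. Then (1) and (2) hold.

Above the diagonal of $W$, row $i$ sums to $12(8-i)$ and column $j$ sums to $12j$. Below the diagonal, row $i$ sums to $11i$ and column $j$ sums to $11(8-j)$. So every row and column of $A$ and of $B$ sums to $9$.

The sums along the diagonals of $W$ are
$$\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
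\sum_{j-i=d}W_{ij}&46&74&105&104&103&0&0&0\\
\sum_{j-i=d-9}W_{ij}&61&32&0&0&0&102&101&100
\end{array}$$
The two entries under $d$ add up to $108-d=12(9-d)+11d$. The corresponding diagonals have $9-d$ and $d$ entries respectively, so this is (3).
\end{proof}

\end{document}
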